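\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Pt}{Pt}
\newcommand{\Aut}{\underline{\mathrm{Aut}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\XX}{\mathcal{X}}

\begin{document}

\title{\textbf{Countability of derived equivalent varieties: an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Anel and To\"en that at most countably many smooth projective varieties share a given derived category. It applies to smooth proper schemes over any field, and uses no Fourier--Mukai kernels, dg-categories or deformation theory. The skyscraper sheaves of a variety are singled out by orthogonality to finitely many objects, and we show that they cannot change when these objects move in an irreducible set. We deduce the countability of the locus with fixed derived category in a miniversal family, in characteristic zero or when the fibres have smooth automorphism schemes. An example shows that this last statement is false without such a hypothesis.
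\end{abstract}

\tableofcontents

\section*{Introduction}

The bounded derived category $D(Y)$ of coherent sheaves on a smooth projective variety $Y$ determines $Y$ when the canonical bundle or its inverse is ample (see \cite{bo}), but not in general. Kawamata conjectured that it always determines $Y$ up to finitely many possibilities \cite{ka}, and Lesieutre found a counterexample \cite{le}. What is true is the theorem of Anel and To\"en \cite{at}: there are at most countably many possibilities.

Their proof studies a period map with values in a prestack of dg-categories, and ends with a transcendental argument. Rosay gave another proof, over any algebraically closed field, in his work on groups of autoequivalences \cite{ro}. The simplest proof we know of is that of the Stacks Project \cite[Tag 0G11]{st}, extended to noetherian bases by Kurama \cite{ku}. It first represents an equivalence by a kernel, using the theorem of Orlov \cite{or1} (due to Olander \cite{ol} in the proper case). The varieties and the kernel are then spread out to a relative equivalence, and the resulting family of varieties is shown to be locally constant by analysing deformations of the structure sheaf of the diagonal. \\

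The purpose of this note is to give a proof which needs none of these steps. Each variety with derived category $D$ marks out in $D$ the set of its shifted skyscraper sheaves, and can be recovered from this set. The set is described by finitely many objects of $D$, and belonging to it is an open condition on these objects. Let them move in an irreducible set of parameters. Two non-empty open subsets always meet, so a point of one variety and a point of a second variety are both points of a third. They are therefore orthogonal or equal up to shift. As no non-zero object is orthogonal to all the points of a variety, the first two varieties have the same points. This gives the following result.

\begin{thm}{(Thm. \ref{t1})}\label{ti}
Let $k$ be a field and $D$ a $k$-linear triangulated category. Up to isomorphism, there are at most countably many smooth proper $k$-schemes $Y$ such that $D(Y)$ is equivalent to $D$.
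\end{thm}

For complex projective varieties this is \cite[Thm. 0.3]{at}. The general statement also follows from \cite{ku} and \cite{ol}, so what is new here is the proof. Anel and To\"en derive their result from a theorem on miniversal families, \cite[Thm. 0.2]{at}. We go in the opposite direction.

\begin{thm}{(Thm. \ref{t2})}\label{ti2}
Let $\XX\longrightarrow S$ be a smooth, proper and miniversal family, with $S$ of finite type over $k$. Suppose that $k$ has characteristic zero, or that the fibres $\XX_s$, $s\in S(k)$, have smooth automorphism schemes. Then $D(\XX_s)$ is equivalent to $D$ for at most countably many $s\in S(k)$.
\end{thm}

The version for dg-categories, \cite[Thm. 6.1]{at}, follows at once (Cor. \ref{c1}). The statements of \cite{at} put no condition on the characteristic, and the dg version asks only that $S$ be quasi-compact. In that generality they are false, and we give counterexamples on both points in \S 6. Theorem \ref{ti} is not affected. \\

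The proof of Theorem \ref{ti} occupies \S\S 1--4, and several of its ingredients are borrowed. The reconstruction in \S 1 follows the method of Gabriel \cite{ga} and Balmer \cite{ba}. The treatment of complexes with finite support in \S 2 is that of Bondal and Orlov \cite[Prop. 2.2]{bo}. Counting families by descent to countable rings, as in \S 3, is also part of the proof in \cite{st}. The idea of placing all the varieties with derived category $D$, as open subsets, in one space attached to $D$ appears in work of Ito, Matsui and Matsukawa on triangular spectra \cite{it,im,ma}. Our contribution is to combine the finite description of \S 2 with the irreducibility argument of \S 4. That argument is similar in spirit to the rigidity of tilting complexes, which gives the analogous theorem for finite dimensional algebras (see \cite{hs,ar}). \\

\textbf{Conventions and notation:} We fix a field $k$. A \emph{variety} is a smooth proper $k$-scheme, and \emph{countable} means at most countable. Equivalences are exact and $k$-linear. Tensor products, duals and pull-backs of complexes are derived. We write $D(Y)=D^b_{coh}(Y)$ and $\Hom^*(E,F)=\bigoplus_i\Hom(E,F[i])$, and we identify isomorphic objects. Besides cohomology and base change, the proof of Theorem \ref{ti} uses three standard facts.

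\begin{itemize}
\item[(A)] On a noetherian scheme $Y$ there is a perfect complex $G$ such that $\Hom^*(G,E)\neq 0$ for every non-zero $E\in D(Y)$ \cite[Thm. 3.1.1]{bv}. For $Y$ closed in $\mathbb{P}^n_k$ one can take $G=\bigoplus_{i=0}^n\OO_Y(-i)$.

\item[(B)] Let $Y$ be a noetherian scheme, $Z$ a closed subset, and $D_Z(Y)\subset D(Y)$ the subcategory of complexes supported on $Z$. Restriction induces an equivalence $D(Y)/D_Z(Y)\simeq D(Y\setminus Z)$ (see \cite[\S 2]{or2}).

\item[(C)] Let $X_0$ be a scheme of finite type over a subfield $k_0\subset k$. Every perfect complex on $X_0\otimes_{k_0}k$ is the pull-back of a perfect complex on $X_0\otimes_{k_0}R$, for some finitely generated $k_0$-subalgebra $R\subset k$ \cite[Prop. 3.20]{tt}.
\end{itemize}

\section{Point sets}

For a variety $Y$, let $\Pt(Y)$ be the set of objects $k(y)[n]$ of $D(Y)$, where $k(y)$ is the skyscraper sheaf at a closed point $y$ and $n\in\mathbb{Z}$.

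\begin{df}\label{d1}
A \emph{point set} of a $k$-linear triangulated category $D$ is a set of objects of the form $\Phi(\Pt(Y))$, where $Y$ is a variety and $\Phi:D(Y)\longrightarrow D$ is an equivalence.
\end{df}

For $E\in D(Y)$ and a closed point $y$, Nakayama's lemma gives
\begin{equation}\label{supp}
y\in\Supp E\quad\Longleftrightarrow\quad\Hom^*(E,k(y))\neq 0.
\end{equation}
Thus a point set $P$ of $D$, which is stable under shifts by definition, has the following two properties.
\begin{itemize}
\item[(P1)] For every non-zero $E\in D$ there is $F\in P$ with $\Hom^*(E,F)\neq 0$.
\item[(P2)] If $E,F\in P$ and $\Hom^*(E,F)\neq 0$, then $E$ is a shift of $F$.
\end{itemize}

A point set determines the variety it comes from.

\begin{prop}\label{p1}
Let $Y$ and $Y'$ be varieties and $\Phi:D(Y)\longrightarrow D(Y')$ an equivalence with $\Phi(\Pt(Y))=\Pt(Y')$. Then $Y$ and $Y'$ are isomorphic over $k$.
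\end{prop}

\textit{Proof:} The formula $\Phi(k(y))=k(f(y))[n_y]$ defines a bijection $f$ between the sets of closed points. By (\ref{supp}) it matches the support of $E$ with that of $\Phi(E)$. Every closed subset is a support, so $f$ extends to a homeomorphism $Y\longrightarrow Y'$.

Put $L=\Phi(\OO_Y)$. Since $\Hom^*(\OO_Y,k(y))$ has dimension one over $\End(k(y))$, the space $\Hom^*(L,k(y'))$ has dimension one over $k(y')$ for every closed point $y'\in Y'$. This dimension is the total rank of a minimal free resolution of $L_{y'}$, so $L$ is locally a shift of a line bundle. Replacing $\Phi$ by $L^\vee\otimes\Phi(-)$, which does not change $f$, we may assume that $\Phi(\OO_Y)=\OO_{Y'}$.

Let $U\subset Y$ be open, with complement $Z$. By (B), $\Gamma(U,\OO_Y)$ is the endomorphism algebra of $\OO_Y$ in $D(Y)/D_Z(Y)$. As $\Phi$ carries $D_Z(Y)$ onto $D_{f(Z)}(Y')$, it induces isomorphisms of $k$-algebras $\Gamma(U,\OO_Y)\simeq\Gamma(f(U),\OO_{Y'})$, compatible with restriction. They make $f$ an isomorphism of $k$-schemes. \hfill $\Box$

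\section{A finite description of point sets}

\begin{df}\label{d2}
An object $E$ of $D$ is \emph{simple} if $\End(E)$ is a field and $\Hom(E,E[i])=0$ for all $i<0$. For $B_1,\dots,B_r\in D$ we put
$$P(B_1,\dots,B_r):=\{E\in D \text{ simple}\;|\;\Hom^*(B_j,E)=0\text{ for at least one }j\}.$$
\end{df}

\begin{prop}\label{p2}
Every point set of $D$ is of the form $P(B_1,\dots,B_r)$.
\end{prop}

\textit{Proof:} Definition \ref{d2} is invariant under equivalences, so it is enough to treat $\Pt(Y)\subset D(Y)$. Cover $Y$ by affine open subsets $U_1,\dots,U_r$, with reduced complements $Z_1,\dots,Z_r$. Take $G$ as in (A), and put $B_j:=G\otimes\OO_{Z_j}^\vee$. Then $\Hom^*(B_j,E)=\Hom^*(G,\OO_{Z_j}\otimes E)$, and $\OO_{Z_j}\otimes E$ has support $Z_j\cap\Supp E$. Hence
$$\Hom^*(B_j,E)=0\quad\Longleftrightarrow\quad\Supp E\subset U_j.$$
In particular $\Pt(Y)\subset P(B_1,\dots,B_r)$.

Conversely, let $E$ be simple and supported in some $U_j$. Its support is both proper and affine, hence finite. Since $E$ is indecomposable, the support is a single closed point $y$. Let $a\leq b$ be the lowest and highest degrees in which $E$ has cohomology. The sheaves $H^a(E)$ and $H^b(E)$ have finite length, so there are a surjection $H^b(E)\to k(y)$ and an injection $k(y)\to H^a(E)$. The composite
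$$E\longrightarrow H^b(E)[-b]\longrightarrow k(y)[-b]\longrightarrow H^a(E)[-b]\longrightarrow E[a-b]$$
is non-zero on $H^b$. As $E$ is simple, we must have $a=b$, and the composite is invertible. The surjection $H^b(E)\to k(y)$ is then injective, and $E=k(y)[-b]$. \hfill $\Box$

\section{Families of complexes}

Let $X$ be a variety. A \emph{family} on $X$ consists of a $k$-scheme $T$ of finite type and a finite sequence $\BB_1,\dots,\BB_r$ of perfect complexes on $X\times T$. Its \emph{fibre} at $t\in T(k)$ is the sequence of restrictions $\BB_{1,t},\dots,\BB_{r,t}\in D(X)$. We put
$$P_t:=P(\BB_{1,t},\dots,\BB_{r,t}).$$

\begin{prop}\label{p3}
Let $X$ be a variety.
\begin{enumerate}
\item For every family on $X$ and every $E\in D(X)$, the set $\{t\in T(k)\;|\;E\in P_t\}$ is Zariski open in $T(k)$.
\item There is a countable set of families on $X$ such that every finite sequence of objects of $D(X)$ is a fibre of one of them.
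\end{enumerate}
\end{prop}

\textit{Proof:} (1) The set is empty unless $E$ is simple. Let $p$ and $q$ be the projections of $X\times T$ to $T$ and $X$. As $p$ is proper and flat, the complex $C_j:=\mathbb{R}p_*(\BB_j^\vee\otimes q^*E)$ is perfect, and its fibre at $t$ is $\mathbb{R}\Hom(\BB_{j,t},E)$. For simple $E$, our set is therefore the complement of the closed set $\bigcap_j\Supp C_j$.

(2) Write $X=X_0\otimes_{k_0}k$, with $k_0\subset k$ a countable subfield. Consider the data formed by a finitely generated $k_0$-algebra $R$ and a finite sequence of perfect complexes on $X_0\otimes_{k_0}R$. Up to isomorphism there are countably many such data. Indeed, there are countably many $R$, and a bounded complex of coherent sheaves on $X_0\otimes_{k_0}R$ is described on a finite affine cover by finitely many matrices over countable rings (presentations, gluing maps and differentials).

Extending scalars from $k_0$ to $k$ turns each of these data into a family on $X$, with $T=\Spec(R\otimes_{k_0}k)$. By (C), any finite sequence in $D(X)$ is pulled back from one of the data along a morphism of $k_0$-algebras $R\to k$. This morphism is a point $t\in T(k)$, and the sequence is the fibre at $t$. \hfill $\Box$

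\section{Varieties with a fixed derived category}

We come to the main result.

\begin{thm}\label{t1}
A $k$-linear triangulated category $D$ has only countably many point sets. Consequently, the varieties $Y$ with $D(Y)$ equivalent to $D$ fall into countably many isomorphism classes.
\end{thm}

\textit{Proof:} The second assertion follows from the first by Proposition \ref{p1}. For the first we may assume that $D=D(X)$ for a variety $X$, since otherwise there is no point set. By Propositions \ref{p2} and \ref{p3}(2), every point set is of the form $P_t$ in one of countably many families on $X$. Fix one of these families, and put
$$\Sigma:=\{t\in T(k)\;|\;P_t\text{ is a point set}\}.$$
Like any subspace of a noetherian space, $\Sigma$ has finitely many irreducible components. It is thus enough to show that $P_t$ is constant on each component $C$.

Let $s,t\in C$ and $E\in P_s$. By (P1) there is $F\in P_t$ with $\Hom^*(E,F)\neq 0$. The sets
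$$\{u\in C\;|\;E\in P_u\}\qquad\text{and}\qquad\{u\in C\;|\;F\in P_u\}$$
are open in $C$ by Proposition \ref{p3}(1). The first contains $s$ and the second contains $t$. Since $C$ is irreducible, they have a common element $u$. Property (P2) of the point set $P_u$ shows that $E$ is a shift of $F$, so $E\in P_t$. Hence $P_s\subset P_t$, and $P_s=P_t$ by symmetry. \hfill $\Box$

\section{The case of miniversal families}

Let $S$ be a $k$-scheme of finite type and $\XX\longrightarrow S$ a smooth proper morphism. As in \cite{at}, we call it \emph{miniversal} if the Kodaira--Spencer map
$$\theta_s:T_sS\longrightarrow H^1(\XX_s,T_{\XX_s})$$
is injective at every point $s$. We only use this at $k$-points. Let $S(D)$ be the set of $s\in S(k)$ such that $D(\XX_s)$ is equivalent to $D$.

\begin{thm}\label{t2}
Let $\XX\longrightarrow S$ be miniversal. Suppose that $k$ has characteristic zero, or that the group scheme $\Aut(\XX_s)$ is smooth for every $s\in S(D)$. Then $S(D)$ is countable.
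\end{thm}

\textit{Proof:} By Theorem \ref{t1}, the fibres over $S(D)$ fall into countably many isomorphism classes. It remains to see that each class occurs countably often.

\begin{lem}\label{l1}
Let $Y$ be a variety, and suppose that $k$ has characteristic zero or that $\Aut(Y)$ is smooth. For any smooth proper $\XX\longrightarrow S$, there are only countably many $s\in S(k)$ such that $\XX_s\simeq Y$ and $\theta_s$ is injective.
\end{lem}

\textit{Proof of Lemma \ref{l1}:} We use the classical link between derivations and fields of definition (compare \cite{bu}). We may assume that $k$ is algebraically closed and $S$ is affine. Choose a countable algebraically closed subfield $k_0\subset k$ over which $\XX\longrightarrow S$ and $Y$ have models $\XX_0\longrightarrow\Spec A_0$ and $Y_0$. A point of $S(k)$ is a morphism of $k_0$-algebras $s:A_0\to k$. Only countably many of these take their values in $k_0$, and we show that every $s$ as in the statement does so.

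Suppose not, and let $F\subset k$ be the fraction field of $s(A_0)$. It is finitely generated and transcendental over $k_0$, so it has a non-zero $k_0$-derivation $\delta$, and $\delta\circ s\neq 0$. There is a field $F\subset F'\subset k$ to which $\delta$ extends and over which there is an isomorphism
\begin{equation}\label{iso}
\XX_0\otimes_{A_0}F'\simeq Y_0\otimes_{k_0}F'.
\end{equation}
In characteristic zero, take $F'=k$. In the other case, the isomorphisms from $\XX_0\otimes_{A_0}F$ to $Y_0\otimes_{k_0}F$ form an algebraic space locally of finite type over $F$ \cite[\S 6]{art}, which becomes isomorphic to $\Aut(Y)$ over $k$. Being smooth and non-empty, it has a point in a finite separable extension of $F$, which we take for $F'$.

The map $\sigma:F'\to k[\epsilon]$, $x\mapsto x+\epsilon\,\delta(x)$, is a morphism of $k_0$-algebras, and $v:=\sigma\circ s$ is a non-zero tangent vector to $S$ at $s$. Base change of (\ref{iso}) along $\sigma$ gives an isomorphism of $k[\epsilon]$-schemes
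$$\XX_0\otimes_{A_0,v}k[\epsilon]\simeq Y_0\otimes_{k_0}k[\epsilon].$$
So the first order deformation of $\XX_s$ in the direction $v$ is trivial. This means that $\theta_s(v)=0$, a contradiction. The lemma follows, and with it the theorem. \hfill $\Box$

\begin{cor}\label{c1}
Let $\XX\longrightarrow S$ be as in Theorem \ref{ti2}, and $\mathcal{T}$ a dg-category over $k$. There are only countably many $s\in S(k)$ for which the dg-category of perfect complexes on $\XX_s$ is quasi-equivalent to $\mathcal{T}$.
\end{cor}

\textit{Proof:} A quasi-equivalence induces an equivalence of homotopy categories. So if $s_0$ is one such point, all of them lie in $S(D)$ for $D=D(\XX_{s_0})$. \hfill $\Box$

\section{Remarks and complements}

\begin{enumerate}

\item Theorem \ref{t2} fails in every characteristic $p>0$ if nothing is assumed about automorphisms. The example below is a rational surface with too many vector fields, in the spirit of \cite{ne}.

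Let $k$ be uncountable and algebraically closed of characteristic $p$. Let $W$ be a smooth projective toric surface whose fan, in $N=\mathbb{Z}^2$, contains the rays through $v_1=(1,0)$ and $v_2=(1,p)$. After blowing up fixed points, we may assume that all the boundary curves $\Gamma_i$ have negative self-intersection. The exact sequence
$$0\longrightarrow N\otimes\OO_W\longrightarrow T_W\longrightarrow\bigoplus_i\OO_{\Gamma_i}(\Gamma_i)\longrightarrow 0$$
then gives $H^0(W,T_W)=N\otimes k$. The open orbit $\Gamma_i^\circ\subset\Gamma_i$ is the torus with cocharacter lattice $N/\mathbb{Z}v_i$. So a vector field $\xi\in N\otimes k$ vanishes at a given point of $\Gamma_i^\circ$ if and only if $\xi\in kv_i$.

Fix $a\in\Gamma_1^\circ(k)$, put $S=\Gamma_2^\circ$, and let $\XX\longrightarrow S$ be the smooth projective family whose fibre at $s$ is the blow-up $\pi:\XX_s\to W$ of $a$ and $s$. The one-parameter subgroup $v_1$ fixes $a$ and acts on $S\simeq\mathbb{G}_m$ with weight $\pm p$, hence transitively on $S(k)$. All the fibres over the uncountable set $S(k)$ are therefore isomorphic.

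The family is nevertheless miniversal. If $I$ is the ideal of $\{a,s\}$, we have $\mathbb{R}\pi_*T_{\XX_s}=I\cdot T_W$, whence the usual exact sequence
$$H^0(W,T_W)\longrightarrow T_aW\oplus T_sW\longrightarrow H^1(\XX_s,T_{\XX_s}),$$
in which the second arrow is the Kodaira--Spencer map for moving the two centres. If $w\in T_sS$ and $\theta_s(w)=0$, there is thus a vector field $\xi$ with $\xi(a)=0$ and $\xi(s)=w$. Then $\xi\in kv_1$. But $kv_1=kv_2$ in characteristic $p$, so $w=0$. The same computation applies at the generic point of $S$.

This contradicts \cite[Thm. 0.2, Thm. 6.1, Cor. 6.4]{at} as stated in characteristic $p$. The difficulty appears to lie in \cite[Lem. 6.2]{at}, where a quotient by a group which need not be smooth is formed in the \'etale topology.

\item In Corollary \ref{c1} it is not enough that $S$ be quasi-compact, even for $k=\mathbb{C}$. Let $S$ be the spectrum of the ring of locally constant $k$-valued functions on the Cantor set. All its local rings are equal to $k$, so the constant family $\mathbb{P}^1_S\longrightarrow S$ is miniversal, while $S(k)$ is uncountable. A base of finite type over a subring of $k$, with tangent spaces taken relative to that subring, is covered by extending scalars to $k$.

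\item Theorem \ref{t1} remains true if ``variety'' is taken to mean any proper $k$-scheme, still with $D(Y)=D^b_{coh}(Y)$. Two changes are needed. In Proposition \ref{p2}, replace $\OO_{Z_j}$ by a perfect complex with support $Z_j$, which exists by \cite[Lem. 3.4]{th}. The $B_j$ are then perfect. So are their images under any equivalence $D(Y)\simeq D(X)$, because $B$ is perfect if and only if $\Hom^*(B,E)$ is finite dimensional for all $E$. Proposition \ref{p3}(2) is thus needed only for perfect complexes, for which its proof applies. Secondly, in Proposition \ref{p3}(1) it is enough that the $C_j$ be bounded with coherent cohomology. The formula for their fibres still holds, because $p$ is flat.

\end{enumerate}

\end{document}
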